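\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathrm I}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Instance optimality and the signal strength phase diagram of double sparse linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\sloppy

\begin{abstract}
We consider linear regression with a coefficient vector that is sparse both across and within groups. For this model the minimax rate is known, and so is a signal strength that suffices for the oracle rate. We determine the estimation error at every individual coefficient vector. Apart from the oracle term, it is the energy of those entries and groups that are too weak to be located, and we give this energy explicitly. One polynomial-time thresholding procedure attains it without knowing the sparsity levels or the noise level. The guarantee holds up to constants for any restricted condition number, and the constants become exact as the design approaches a restricted isometry. A matching lower bound applies even to an oracle that is told the vector up to a relabeling. We deduce the exact asymptotic minimax risk under arbitrary element-wise and group-wise beta-min conditions; it has four phases. Finally, we prove that the oracle can in general be matched only if its noise level is slightly raised, and that the double sparse restricted isometry property alone does not allow adaptation.
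\end{abstract}

\section{Introduction}

In many regression problems the covariates come in known groups, and only a few covariates from a few groups affect the response. We observe
\[
y=X\beta^*+\xi ,
\]
where $X\in\R^{n\times p}$ is fixed and $[p]$ is partitioned into groups $G_1,\dots,G_m$ of size $d$. The errors $\xi_i$ are independent, have variance $\sigma^2$ and satisfy $\E e^{t\xi_i}\le e^{\sigma^2t^2/2}$ for all $t$. In all lower bounds they are Gaussian.

\begin{definition}[Double sparsity]
For integers $s\le m$ and $s_0\le d$, a vector is $(s,s_0)$-sparse if it has at most $ss_0$ nonzero entries and they lie in at most $s$ groups.
\end{definition}

Put
\[
\tau=\frac{\sigma}{\sqrt n},\qquad \Delta=\log\frac{ed}{s_0}+\frac1{s_0}\log\frac{em}{s}.
\]
There are two standard benchmarks for the squared estimation error. The minimax rate over $(s,s_0)$-sparse vectors is $\tau^2ss_0\Delta$. The oracle rate, that of least squares on the true support, is $\tau^2ss_0$. We ask where between the two the best error at a given $\beta^*$ lies, and whether a single procedure can attain it at all $\beta^*$.

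\subsection{Related Work}

The minimax lower bound is due to Cai, Zhang and Zhou \cite{CZZ}; see also \cite{LZY22}. Our starting point is the paper of Zhang, Li, Liu and Yin \cite{ZLLY}. They work under DSRIP$(s,s_0,\delta)$, which asks that $\|Xu\|^2/(n\|u\|^2)\in[1-\delta,1+\delta]$ for all $(s,s_0)$-sparse $u\ne0$. They prove three things about iterative hard thresholding with a decreasing threshold.
\begin{itemize}
\item It attains the minimax rate when $\delta<0.11$ and $s_0$ is known.
\item If nothing is known about $s,s_0,\sigma$, it attains $\tau^2\{ss_0\log(ed)+s\log(em/s)\}$, provided that $n\gtrsim sd\log(ed)+ss_0\log(em)$ and that both the ordinary and the group restricted isometry property hold.
\item If $s,s_0,\sigma$ are known, every squared nonzero entry exceeds $64\tau^2\Delta$ and every squared nonzero group norm exceeds $64\tau^2s_0\Delta$, with a margin depending on $\delta$, then the squared error is asymptotically at most $289\tau^2ss_0$.
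\end{itemize}
Li, Zhang and Yin \cite{LZY23} obtained the minimax rate for sparse group Slope under a restricted eigenvalue condition, given $s_0$ and $\sigma$. Liu, Li, Zhang and Yin \cite{LLZY} allowed any known $\delta<1$, at a larger order of DSRIP, and found rate-optimal signal conditions for exact support recovery. For the sequence model, Abramovich and Grinshtein \cite{AG} proved adaptive minimax rates using complexity penalties.

More is known without groups. Ndaoud \cite{N19,N20} located the sharp transition from the minimax rate to the oracle rate. Upper bounds that improve as more coefficients become strong were proved by Zhang \cite{FoBa}, by Feng and Zhang \cite{FZ} and by Zhang et al.\ \cite{HTP2}. Convex penalties do not benefit from strong signals in this way \cite{Bellec}. Comparison with an oracle that knows the signal up to a permutation comes from compound decision theory \cite{GR}, and was used for multiple testing in \cite{ACR}.

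We use several existing ideas. The penalty is a code length, as in \cite{BM,HZM,AG}. The algorithm combines hard thresholding pursuit \cite{Foucart}, the forward and backward tests of \cite{FoBa}, the enlarged sparsity level of \cite{JTK} and the decreasing threshold of \cite{N20,ZLLY}. The lower bound adapts the planting argument \cite{ACO}, in the form given by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. It is related to the all-or-nothing transitions of \cite{RXZ,NZ}.

\subsection{Main Results and Contributions}

Our results are stated through the \emph{hidden energy} $H_\mu(\beta)$ of Definition \ref{def:H}. Each entry must pay, out of its square, for describing its position in its group. What is left over is pooled to pay for the position of the group. The hidden energy is the energy of everything that cannot pay.
\begin{itemize}
\item We show that the best squared error at $\beta^*$ is $H_\mu(\beta^*)+O(\tau^2\|\beta^*\|_0)$ with $\mu\approx\sqrt2\,\tau$. Theorem \ref{th:upper} gives the upper bound, for a polynomial-time procedure that needs none of $s,s_0,\sigma,\delta$. Theorem \ref{th:lower} gives the lower bound at every $\beta^*$. Both hold up to constants for any restricted condition number. The adaptive minimax rate and an adaptive oracle rate are special cases.
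\item We find the minimax risk when the nonzero entries are at least $a$ and the nonzero group norms are at least $b$, for all $a$ and $b$ (Theorem \ref{th:class}). The oracle rate holds as soon as
\[
\frac{2\tau^2\log(d/s_0)}{a^2}+\frac{2\tau^2\log(m/s)}{b^2}
\]
stays below one and $\delta\to0$. In particular the constant $64$ above becomes $2$, the constant $289$ becomes $1$, and both are optimal. Between the oracle and minimax phases lie two further phases, which have no counterpart without groups (Corollary \ref{cor:phase}).
\item Our estimator matches an oracle whose noise level is larger by a factor arbitrarily close to one. We show that the same statement with equal noise levels is false, even up to constants (Theorem \ref{th:noise}). We also show that DSRIP alone does not allow adaptation to $s_0$ (Theorem \ref{th:design}).
\end{itemize}

\subsection{Organization}

Section \ref{sec:inst} presents the procedure and the two pointwise bounds. Section \ref{sec:min} treats beta-min conditions, Section \ref{sec:lim} gives the impossibility results, and Section \ref{sec:con} concludes. All proofs are in the Appendix.

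\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean norm and $u_U$ for the vector $u$ with its entries outside $U\subseteq[p]$ set to zero. The projection onto the span of the columns of $X$ indexed by $U$ is $P_U$, and $P_U^\perp=\mathbb I-P_U$. Let $k_j(U)=|U\cap G_j|$, and let $g(U)$ be the number of groups that meet $U$. With $0\log(\cdot/0)=0$, set
\[
\Omega(U)=g(U)\log\frac{em}{g(U)}+\sum_{j=1}^m k_j(U)\log\frac{ed}{k_j(U)} .
\]
By Jensen's inequality, $\Omega(U)\le ss_0\Delta$ if $U$ is the support of an $(s,s_0)$-sparse vector. For a given vector with support $S$ we abbreviate $k=|S|$, $k_j=k_j(S)$ and $g=g(S)$. The support of $\beta^*$ is $S^*$. A \emph{relabeling} is a permutation of $[p]$ that maps groups onto groups.

\section{Analysis of instance optimality}\label{sec:inst}

\subsection{Code length thresholding operator}

Fix an accuracy $\epsilon\in(0,1/10]$. Put $c=\lceil\epsilon^{-2}\rceil$ and
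\[
F(U)=\sum_{l=1}^{g(U)}\Big\lceil\log\frac ml\Big\rceil+\sum_{j=1}^m\sum_{i=1}^{k_j(U)}\Big(\Big\lceil\log\frac di\Big\rceil+c\Big),\qquad F(U|S)=F(U\cup S)-F(S).
\]
Since $(t/e)^t\le t!\le t^t$, we have $\Omega\le F\le(c+2)\Omega$. The cost of adding one index to $U$ is at least $c$ and does not increase as $U$ grows. Thus $F$ is increasing and submodular, and
\begin{equation}\label{eq:sub}
c\,|U\setminus S|\le F(U|S)\le F(U)-F(U\cap S).
\end{equation}

The user may supply integer caps $\bar g$ and $\bar k$. A set is \emph{admissible} if $g(U)\le\bar g$ and $|U|\le\bar k$. The default is $\bar g=\bar k=\infty$; finite caps serve only to weaken the design condition.

For an integer $N$ and $u\in\R^p$, let $\mathcal T_N(u)$ be an admissible set $V$ that maximizes $\|u_V\|$ subject to $F(V)\le N$. An optimal $V$ takes the largest entries of each group. It is therefore found by dynamic programming over the groups, keeping track of the number of groups, the number of entries and the within-group cost. After sorting, all $N\le n$ are handled in $O(pn^3)$ operations.

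Let $\beta^U$ be the least squares estimator supported on $U$, of minimum norm if it is not unique. Define
\[
z^U=\frac1nX^\top(y-X\beta^U),\qquad \hat\sigma^2(U)=\frac1n\|y-X\beta^U\|^2,\qquad Q_\lambda(U)=\hat\sigma^2(U)+\lambda^2F(U).
\]

\begin{algorithm}[H]
\caption{$\mathrm{Descend}(U,\lambda)$}\label{alg:1}
\begin{algorithmic}[1]
\FOR{at most $n$ rounds}
\STATE Let $V$ minimize $Q_\lambda$ among the sets $\mathcal T_N(\beta^U+\eta z^U)$, where $\eta\in\{\frac1n,\frac2n,\dots,1\}$ and $0\le N\le\epsilon n/40$.
\STATE If $Q_\lambda(V)\le Q_\lambda(U)-\lambda^2$, replace $U$ by $V$. Otherwise leave the loop.
\ENDFOR
\ENSURE $U$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{Adaptive code length thresholding}\label{alg:2}
\begin{algorithmic}[1]
\REQUIRE $X$, $y$, $\{G_j\}$, $\epsilon$, and optionally $\bar g,\bar k$.
\STATE Set $t=0$, $U_0=\emptyset$, $\lambda_0=\|y\|/\sqrt n$.
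\WHILE{$0<\hat\sigma(U_t)<\sqrt n\,\lambda_t$}
\STATE Set $\lambda_{t+1}=\lambda_t/2$, $U_{t+1}=\mathrm{Descend}(U_t,\lambda_{t+1})$, $t=t+1$.
\ENDWHILE
\STATE Set $\hat\lambda=(\sqrt2+3\epsilon)\min_t\hat\sigma(U_t)/\sqrt n$.
\STATE Let $U$ minimize $Q_{\hat\lambda}$ among the $U_t$, and set $\hat S=\mathrm{Descend}(U,\hat\lambda)$.
\ENSURE $\hat\beta=\beta^{\hat S}$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of estimation error}

The error has three sources: signal that is missed, correlation in the design, and noise. The first is measured as follows.

\begin{definition}[Hidden energy]\label{def:H}
Let $\beta\in\R^p$ and $\mu>0$. Put $\ell_G=\log(m/g)$ and, for each nonzero group, $\ell_j=\log(d/k_j)$. A nonzero group $G_j$ is \emph{visible} at level $\mu$ if
\[
\sum_{i\in G_j}\big(\beta_i^2-\mu^2\ell_j\big)_+\ \ge\ \mu^2\ell_G .
\]
A nonzero entry $i\in G_j$ is \emph{visible} if $G_j$ is visible and $\beta_i^2\ge\mu^2\ell_j$. All other nonzero groups and entries are \emph{hidden}. The hidden energy $H_\mu(\beta)$ is the sum of $\beta_i^2$ over the hidden entries.
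\end{definition}

The hidden energy is nondecreasing in $\mu$, and $H_\mu(\beta^*)\le\mu^2\Omega(S^*)$ by Lemma \ref{lem:vis} in the Appendix. The group test pools the \emph{excess} of each entry over its own threshold. The operator of \cite{ZLLY} pools the full squares of the surviving entries.

\begin{assumption}[CRIP$(M,\delta)$]\label{as}
For every $u$ whose support $U$ satisfies $\Omega(U)\le M$, $g(U)\le2\bar g$ and $|U|\le2\bar k$,
\begin{equation}\label{eq:rip}
(1+\delta)^{-1}\|u\|^2\le\|Xu\|^2/n\le(1+\delta)\|u\|^2 .
\end{equation}
\end{assumption}

This is a restricted isometry property over sets of bounded code length, of the kind used in \cite{HZM}. Any $\delta<\infty$ is allowed, so the restricted condition number is arbitrary. For sub-Gaussian designs with well-conditioned covariance it holds when $n\gtrsim M$ (Appendix C).

For the noise, the key fact is that a false discovery has to pay only its \emph{additional} code length. Put $q=e^{-c}$ and $\nu=\sqrt2+\epsilon$.

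\begin{lemma}\label{lem:noise}
Fix $R\subseteq S^*$ and $x\ge1$. Let $w=\xi/\sigma$ and $\rho=\sqrt{12qk+4x}$. With probability at least $1-4e^{-x}$,
\begin{align}
\|(P_{S\cup U}-P_S)w\|&\le\nu\sqrt{F(U|S)}+\rho&&\text{for $S\in\{R,S^*\}$ and all }U,\label{eq:E1}\\
\|P_Dw\|&\le\nu\sqrt{c|D|}+\rho&&\text{for all }D\subseteq S^*,\label{eq:E2}\\
\|P_{S^*}w\|&\le\sqrt k+\sqrt{2x}.\label{eq:E3}
\end{align}
\end{lemma}

\subsection{Upper bound for estimation error}

\begin{theorem}\label{th:upper}
There is an absolute constant $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$ and $\delta\ge0$, the following holds with constants $C_0,C$ depending only on $\epsilon$ and $\delta\vee1$. Let $\beta^*\in\R^p$, $x\ge1$ and $M=C_0\{\Omega(S^*)+x\}$. Assume CRIP$(M,\delta)$, $n\ge M$, $\bar g\ge C_0g$ and $\bar k\ge C_0k$. Then, with probability at least $1-5e^{-x}$:
\begin{itemize}
\item[(i)] The loop in Algorithm \ref{alg:2} ends after at most $\log_2(\|y\|/\sigma)+2$ rounds, and $\Omega(\hat S)\le C\{\Omega(S^*)+x\}$.
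\item[(ii)] $\|\hat\beta-\beta^*\|^2\le C\{H_{C\tau}(\beta^*)+\tau^2(k+x)\}$.
\item[(iii)] If $\delta\le\epsilon^3$, then, with $k_\epsilon=\#\{i:0<|\beta_i^*|\le\tau\epsilon^{-3}\}$,
\[
\|\hat\beta-\beta^*\|^2\le(1+\epsilon)\big\{H_{(\sqrt2+5\epsilon)\tau}(\beta^*)+\tau^2k\big\}+C\tau^2(k_\epsilon+x).
\]
\end{itemize}
\end{theorem}

\begin{remark}
Let $\beta^*$ be $(s,s_0)$-sparse and take $x=ss_0\Delta$. Then (ii) is at most a constant times $\tau^2ss_0\Delta$. Without caps the procedure is fully adaptive, and for sub-Gaussian designs it needs only $n\gtrsim ss_0\Delta$. Compared with the adaptive theorem of \cite{ZLLY}, this removes both the logarithmic loss and the larger sample size. If $s$ and $s_0$ are known, take $\bar g=C_0s$ and $\bar k=C_0ss_0$. Assumption \ref{as} then follows from DSRIP$(2C_0s,s_0,\delta')$ with any $\delta'<1$, where $\delta=\delta'/(1-\delta')$.
\end{remark}

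\subsection{Lower bound at a given coefficient vector}

Fix $\beta$, let $\pi$ be a uniformly random relabeling, and observe $y=X\pi\beta+\xi$ with $\xi\sim N(0,\sigma^2\mathbb I)$. Consider an oracle that knows $\beta$ and $\sigma$ but not $\pi$. It knows all the nonzero values, and also which of them share a group. Its best median error is
\[
\cR_\sigma(\beta)=\inf\Big\{t\ge0:\ \sup_{\tilde\beta}P\big(\|\tilde\beta-\pi\beta\|^2\le t\big)\ge\tfrac12\Big\}.
\]

\begin{theorem}\label{th:lower}
Assume \eqref{eq:rip} on the union of the supports of any two relabelings of $\beta$. Let $\gamma>0$ and $\mu^2=2\tau^2/(1+2\gamma)$, and let $W$ be the set of entries of $\beta$ hidden at level $\mu$. Put $C_\gamma=6/\gamma+2(1+\delta)/\gamma^2$. For every estimator $\tilde\beta$ and every $x\ge1$,
\[
P\Big(\|\tilde\beta-\pi\beta\|^2\le\Big(1-\frac{3\delta}\gamma\Big)H_\mu(\beta)-C_\gamma\tau^2(|W|+5x)\Big)\le e^{-x}.
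\]
\end{theorem}

So the hidden part of $\beta$ cannot be estimated much better than by zero. Together, the two theorems compare $\hat\beta$ with the oracle at each vector.

\begin{corollary}\label{cor:inst}
On the event of Theorem \ref{th:upper}, with a larger $C$,
\[
\|\hat\beta-\beta^*\|^2\le C\{\cR_{C\sigma}(\beta^*)+\tau^2(k+x)\}.
\]
If $\delta\le\epsilon^3$, then
\[
\|\hat\beta-\beta^*\|^2\le(1+2\epsilon)\big\{\cR_{(1+5\epsilon)\sigma}(\beta^*)+\tau^2k\big\}+C\tau^2(k_\epsilon+x).
\]
\end{corollary}

\section{Exact minimax risk with beta-min conditions}\label{sec:min}

For $a,b\ge0$, let $\Theta(a,b)$ be the set of $(s,s_0)$-sparse vectors whose nonzero entries have absolute value at least $a$ and whose nonzero groups have norm at least $b$. Put $\ell=\log(d/s_0)$, $L=\log(m/s)$ and
\[
E_\mu(k)=\mu^2\Big(k\log\frac d{k\vee s_0}+L\Big),\qquad \mathcal K_\mu=\{k\in[d]:\ ka^2\vee b^2<E_\mu(k)\}.
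\]
A group with $k$ entries can hide energy $E_\mu(k)$. The set $\mathcal K_\mu$ lists the sizes for which this is compatible with both beta-min conditions. Define
\begin{equation}\label{eq:psi}
\psi_\mu=\max\Big\{\sum_{j=1}^gE_\mu(k_j)+\Big(ss_0-\sum_{j=1}^gk_j\Big)\mu^2\ell\ \I(a^2<\mu^2\ell)\Big\},
\end{equation}
where the maximum is over $0\le g\le s$ and $k_1,\dots,k_g\in\mathcal K_\mu$ with $\sum_jk_j\le ss_0$.

\begin{theorem}\label{th:class}
\begin{itemize}
\item[(i)] If $\beta^*\in\Theta(a,b)$, then on the event of Theorem \ref{th:upper}, with a larger $C$,
\[
\|\hat\beta-\beta^*\|^2\le C\{\psi_{C\tau}+\tau^2(ss_0+x)\}.
\]
If $\delta\le\epsilon^3$, the bound improves to $(1+\epsilon)\psi_{(\sqrt2+6\epsilon)\tau}+C\tau^2(ss_0+x)$. Moreover, $\psi_\mu=0$ whenever $a,b>0$ and $\mu^2(\ell/a^2+L/b^2)\le1$.
\item[(ii)] Consider a sequence of Gaussian problems with $s\to\infty$ and $d/s_0\to\infty$, and with arbitrary $m,a,b$. Assume CRIP$(M,\delta)$ without caps, where $\delta\to0$ and $(M\wedge n)/(ss_0\Delta)\to\infty$. For each fixed $\epsilon\le\epsilon_0$,
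\begin{align*}
\inf_{\beta^*\in\Theta(a,b)}P\Big(\|\hat\beta-\beta^*\|^2\le(1+2\epsilon)\big\{\psi_{(\sqrt2+6\epsilon)\tau}+\tau^2ss_0\big\}\Big)&\to1,\\
\sup_{\tilde\beta}\inf_{\beta^*\in\Theta(a,b)}P\Big(\|\tilde\beta-\beta^*\|^2\le(1-\epsilon)\big\{\psi_{(\sqrt2-\epsilon)\tau}+\tau^2ss_0\big\}\Big)&\to0.
\end{align*}
\end{itemize}
\end{theorem}

By the minimax risk we mean the minimax median of the squared error; any other fixed quantile has the same asymptotics. Away from the jumps of $\mu\mapsto\psi_\mu$, Theorem \ref{th:class} identifies it as $\psi_{\sqrt2\tau}+\tau^2ss_0$. We give two cases in closed form. The first is the setting of \cite{ZLLY}. In the second, the two terms of the minimax rate are comparable.

\begin{corollary}\label{cor:phase}
Assume the setting of Theorem \ref{th:class}(ii).
\begin{itemize}
\item[(i)] Let $b^2=s_0a^2$. The minimax risk is $(2+o(1))\tau^2ss_0\Delta$ if $\limsup a^2/(\tau^2\Delta)<2$, and $(1+o(1))\tau^2ss_0$ if $\liminf a^2/(\tau^2\Delta)>2$.
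\item[(ii)] Let $s_0\to\infty$ and $L\asymp s_0\ell$, and let $u=2\tau^2\ell/a^2$ and $v=2\tau^2L/b^2$ be fixed positive numbers. The minimax risk is $(1+o(1))\tau^2ss_0$ if $u+v<1$. If $u+v>1$, it is
\[
(2+o(1))\,\tau^2\min\Big\{ss_0\ell+sL,\ \frac{sL}{(1-u)_+},\ \frac{ss_0\ell}{(1-v)_+}\Big\}.
\]
\end{itemize}
\end{corollary}

Table \ref{tab} lists the four phases in case (ii).

\begin{table}[htb]
\centering
\caption{Phases of the minimax risk in Corollary \ref{cor:phase}(ii).}\label{tab}
\begin{tabular}{lll}
\toprule
Signal strength&Minimax risk&Hidden in the worst case\\
\midrule
$u+v<1$&$\tau^2ss_0$&nothing\\
$u+v>1$, $a^2>2\tau^2\Delta$&$2\tau^2sL/(1-u)$&$s$ groups with few entries\\
$u+v>1$, $b^2>2\tau^2s_0\Delta$&$2\tau^2ss_0\ell/(1-v)$&$ss_0$ entries in few groups\\
$u+v>1$, otherwise&$2\tau^2ss_0\Delta$&$ss_0$ entries in $s$ groups\\
\bottomrule
\end{tabular}
\end{table}

\section{Limits of adaptation}\label{sec:lim}

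Corollary \ref{cor:inst} has an additive term, gives the oracle a larger noise level, and uses Assumption \ref{as}. We examine these three features in turn.

The term $\tau^2k$ is needed, with its constant. Draw the entries on a fixed support from a centered Gaussian law, and let its variance tend to infinity. Distinct relabelings move far apart, so $\cR_\sigma(\beta^*)=0$ with probability tending to one. Yet by Lemma \ref{lem:par} the squared error of any estimator is, in the limit, stochastically at least $\tau^2\chi_k^2/(1+\delta)$.

The ideal statement would compare with $\cR_\sigma$ itself. It fails for every estimator, even if $\sigma$, $s$ and $s_0$ are known.

\begin{theorem}\label{th:noise}
For all $\delta>0$ and $C_*\ge2$ there are $n,m,d,s$ and a design $X$ with the following properties. With $s_0=d$ and $M=C_*ss_0\Delta$, we have $n\ge M$, and CRIP$(M,\delta)$ holds without caps. For every estimator $\tilde\beta$ there is an $(s,s_0)$-sparse $\beta^*$ such that
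\[
P\Big(\|\tilde\beta-\beta^*\|^2\le C_*\{\cR_\sigma(\beta^*)+\tau^2ss_0\}\Big)\le\frac1{10}.
\]
\end{theorem}

Finally, when $s_0$ is unknown, Assumption \ref{as} cannot be replaced by DSRIP, even at all sparsity levels of comparable complexity. Write $\Gamma(s,s_0)=ss_0\Delta$.

\begin{theorem}\label{th:design}
For all $\delta\in(0,1)$ and $C_*\ge1$ there are $m,d,s$ and a design $X$, with columns of norm $\sqrt n$, such that:
\begin{itemize}
\item[(i)] DSRIP$(s',s_0',\delta)$ holds whenever $\Gamma(s',s_0')\le C_*\{\Gamma(1,d)\vee\Gamma(s,1)\}$;
\item[(ii)] $Xu=Xv$ for orthogonal unit vectors $u$ and $v$, where $u$ is $(1,d)$-sparse and $v$ is $(s,1)$-sparse.
\end{itemize}
Hence no estimator has bounded error over both classes.
\end{theorem}

\section{Conclusion}\label{sec:con}

The hidden energy describes the difficulty of double sparse regression at each coefficient vector, and one adaptive polynomial-time procedure attains it. Maximizing it over a class gives the minimax risk of that class.

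The results have limits. They are bounds in probability. The exact constants require $\delta\to0$ and a small input $\epsilon$, although any fixed $\epsilon\le\epsilon_0$ gives the right order. The constant $C_0$ is much larger than the orders of DSRIP used in \cite{ZLLY}. For deterministic designs, we do not claim that the adaptive design condition of \cite{ZLLY} implies Assumption \ref{as} without caps. We have not optimized the running time, and we report no experiments.

\appendix
\section*{Appendix}
Appendix A proves the results of the main text, Appendix B contains four auxiliary lemmas, and Appendix C verifies Assumption \ref{as} for random designs.

\section*{Appendix A: Proofs of main results}

\subsection*{Proof of Lemma \ref{lem:noise}}
If $P$ is an orthogonal projection of rank at most $r$, Theorem 2.1 of \cite{HKZ} gives $\|Pw\|^2\le r+2\sqrt{rt}+2t$ with probability at least $1-e^{-t}$. Hence
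\begin{equation}\label{eq:hkz}
P\big(\|Pw\|>\sqrt r+\sqrt{2t}\big)\le e^{-t}.
\end{equation}
Taking $t=x$ gives \eqref{eq:E3}. For \eqref{eq:E1} we may assume $U\subseteq S^c$. The rank is then at most $|U|\le\epsilon^2F(U|S)$. Take $t=F(U|S)+6qk+1+x$, and sum over $U$ using Lemma \ref{lem:kraft}. For \eqref{eq:E2} take $t=c|D|+qk+x$, and use $\sum_{D\subseteq S^*}q^{|D|}\le e^{qk}$. \qed

\subsection*{Proof of Theorem \ref{th:upper}}
The algorithm is equivariant under rescaling of $y$, so we assume $\tau=1$. Put $A=X/\sqrt n$, $Y=y/\sqrt n$ and $S=S^*$. Then $Y=A\beta^*+w$ and $\hat\sigma^2(U)=\|P_U^\perp Y\|^2$. Let
\[
\kappa=1+\delta,\qquad\bar\kappa=\kappa+\epsilon^3,\qquad\zeta=\epsilon^3/\kappa^2,\qquad B=F(S)+x .
\]
Constants hidden in $\lesssim$ depend only on $\epsilon$ and $\delta\vee1$, and not on $C_0$ or on the constant $C_1$ fixed in Step 4. An admissible set $U$ is \emph{small} if $F(U\cup S)\le C_1B$. It is \emph{$\lambda$-stable} if line 3 of Algorithm \ref{alg:1} does not replace it.

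The constant $C_0$ is chosen last. It is so large that $2C_1B\le M$, that $C_1B\le\epsilon n/40$, and that each quantity shown below to be $\lesssim B$ is at most $\epsilon n/8$.

We work on the event of Lemma \ref{lem:noise}, with $R$ the visible set used in Step 5, intersected with the event $|\|w\|^2-n|\le\epsilon n/8$. By Bernstein's inequality and $n\ge C_0x$, the latter has probability at least $1-e^{-x}$.

\subsubsection*{Step 1 (Two consequences of stability).}
Let $U$ be small and $\lambda$-stable, and write $z=z^U$. We claim that, for every $R\subseteq S$,
\begin{align}
\lambda\sqrt{F(U|R)}&\le\lambda+\sqrt{\bar\kappa}\,\|\beta^U_{U\setminus R}\|,\label{eq:back}\\
\|z_{R\setminus U}\|&\le\sqrt{\bar\kappa}\,\lambda\sqrt{F(R|U)+1}+\zeta\|\beta^U_{U\setminus S}\|.\label{eq:forw}
\end{align}
Since $n\ge C_0$, the grid contains a step $\eta$ with $\kappa\le1/\eta\le\bar\kappa$. Let $V_0\subseteq U\cup S$ be admissible. Put $u=\beta^U+\eta z$ and $V=\mathcal T_{F(V_0)}(u)$. Then $F(U\cup V)\le2C_1B$, so \eqref{eq:rip} holds on $U\cup V$. As $z_U=0$, we have $u_V-\beta^U=\eta z_V-\beta^U_{U\setminus V}$, and the two terms have disjoint supports. Therefore
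\begin{align*}
\hat\sigma^2(V)-\hat\sigma^2(U)&\le-2\langle z,u_V-\beta^U\rangle+\eta^{-1}\|u_V-\beta^U\|^2\\
&=-\eta\|z_V\|^2+\eta^{-1}\|\beta^U_{U\setminus V}\|^2=\eta^{-1}\big(\|\beta^U\|^2-\|u_V\|^2\big).
\end{align*}
The last expression does not decrease when $V$ is replaced by $V_0$. Since $F(V)\le F(V_0)$, stability gives
\begin{equation}\label{eq:st}
\eta\|z_{V_0}\|^2-\eta^{-1}\|\beta^U_{U\setminus V_0}\|^2\le\lambda^2\{F(V_0)-F(U)+1\}.
\end{equation}
Taking $V_0=U\cap R$ and using \eqref{eq:sub} proves \eqref{eq:back}.

For \eqref{eq:forw} take $V_0=(U\cup R)\setminus J$, where $J\subseteq U\setminus S$ restores admissibility as follows.
\begin{itemize}
\item If $g(U)>\bar g-g$, then $U$ meets at least $(C_0-2)g$ groups that miss $S$. Remove the $g$ of them on which $\beta^U$ has the least energy.
\item If $|U|>\bar k-k$, then $|U\setminus S|\ge(C_0-2)k$. Remove the $k$ indices of $U\setminus S$ on which $|\beta^U_i|$ is smallest.
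\end{itemize}
Then $V_0$ is admissible and $\|\beta^U_J\|^2\le2\|\beta^U_{U\setminus S}\|^2/(C_0-2)$. For large $C_0$, \eqref{eq:st} gives \eqref{eq:forw}.

\subsubsection*{Step 2 (Bounds on the criterion).}
Given $R\subseteq S$ and any set $U$, put
\[
f=\sqrt{F(U|R)},\qquad\omega=\|\beta^*_{R\setminus U}\|,\qquad v=P_U^\perp A\beta^*_{R\setminus U},\qquad w'=w+A\beta^*_{S\setminus R}.
\]
We use two choices of $R$. For each there are $\mu$ and $\alpha$ such that
\begin{equation}\label{eq:ref}
F(R|U)\le\omega^2/\mu^2+\alpha\qquad\text{for all }U.
\end{equation}
The \emph{crude} choice is $R=S$, with $\mu=\infty$ and $\alpha=F(S)$. The \emph{fine} choice is the set of entries visible at a constant level $\mu$, fixed in Step 5; then $\alpha=5ck$ works by Lemma \ref{lem:vis}. In both cases \eqref{eq:E1} gives
\[
\|P_{U\cup R}w'\|\le Z:=\nu f+r,\qquad r:=\rho+\|P_Sw\|+\sqrt\kappa\,\|\beta^*_{S\setminus R}\|.
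\]
We always have $\|v\|\le\sqrt\kappa\,\omega$. If $U$ is small, then also $\|v\|\ge\omega/\sqrt\kappa$.

Now $P_U^\perp Y=v+P_U^\perp w'$, and $v$ lies in the range of $P_{U\cup R}-P_U$. Hence
\[
\hat\sigma^2(U)=\|w'\|^2-\|P_{U\cup R}w'\|^2+\|v+(P_{U\cup R}-P_U)w'\|^2 .
\]
The last term is nonnegative and at least $\|v\|^2/2-Z^2$. So for $\gamma\in[0,1]$,
\begin{equation}\label{eq:rss}
\tfrac\gamma2\|v\|^2-(1+\gamma)Z^2\le\hat\sigma^2(U)-\|w'\|^2\le2\|v\|^2+2Z^2 .
\end{equation}
Fix $\gamma=\gamma(\epsilon)>0$ with $(1+\gamma)^2\nu^2\le(1-\gamma)(\nu+\epsilon)^2$, and put $C_2=(1+\gamma)(1+1/\gamma)$. We have $Z^2\le(1+\gamma)\nu^2f^2+(1+1/\gamma)r^2$ and $F(U)=F(R)+f^2-F(R|U)$. Thus, for all $U$ and all $\lambda\ge\nu+\epsilon$, the quantity $Q^\circ_\lambda(U)=Q_\lambda(U)-\|w'\|^2-\lambda^2F(R)$ satisfies
\begin{equation}\label{eq:sand}
\gamma\lambda^2f^2+\tfrac\gamma2\|v\|^2-C_2r^2-\lambda^2F(R|U)\ \le\ Q^\circ_\lambda(U)\ \lesssim\ \lambda^2f^2+\omega^2+r^2 .
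\end{equation}

\subsubsection*{Step 3 (Stable sets at a large penalty).}
There is a constant $K\ge3$ such that, if $U$ is small and $\lambda$-stable, $\lambda\ge K$ and $\mu\ge K\lambda$, then
\begin{equation}\label{eq:large}
\omega^2+\lambda^2f^2\lesssim\lambda^2(\alpha+1)+r^2 .
\end{equation}
Indeed, $A(\beta^U-\beta^*_{R\cap U})=P_U(A\beta^*_{R\setminus U}+w')$, so every small $U$ satisfies
\begin{equation}\label{eq:ls}
\|\beta^U-\beta^*_{R\cap U}\|\le\kappa\omega+\sqrt\kappa\,Z .
\end{equation}
Also $\langle\beta^*_{R\setminus U},z\rangle=\langle v,v+w'\rangle\ge\omega^2/\kappa-\sqrt\kappa\,\omega Z$, so $\omega\le\kappa\|z_{R\setminus U}\|+\kappa^{3/2}Z$. Inserting \eqref{eq:forw}, \eqref{eq:ref} and \eqref{eq:ls} gives
\[
\big(1-\kappa\sqrt{\bar\kappa}\,\lambda/\mu-\kappa^2\zeta\big)\,\omega\lesssim\lambda\sqrt{\alpha+1}+Z .
\]
For large $K$ the bracket is at least $1/2$. By \eqref{eq:back} and \eqref{eq:ls}, it follows that
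\[
\omega+\lambda f\lesssim\lambda\sqrt{\alpha+1}+f+r .
\]
For large $K$ the term $f$ on the right is absorbed, which proves \eqref{eq:large}.

\subsubsection*{Step 4 (The path, and proof of (i)).}
Use the crude choice, for which $r^2\lesssim B$ and $\alpha\le B$. The following fact is a consequence of \eqref{eq:sand}.
\begin{quote}
$(*)$ Let $\lambda\ge\nu+\epsilon$ and let $U$ satisfy $\omega^2+\lambda^2f^2\lesssim\lambda^2B$. Start Algorithm \ref{alg:1} at an admissible set whose $Q_\lambda$ is at most $Q_\lambda(U)$. Then it returns a $\lambda$-stable set $V$ with $F(V\cup S)\lesssim B$.
\end{quote}
To see this, note that $Q^\circ_\lambda$ starts at a value $\lesssim\lambda^2B$ and drops by $\lambda^2$ at each move. It is always $\gtrsim-\lambda^2B$, so there are fewer than $n$ moves. The left side of \eqref{eq:sand} then gives $F(V|S)\lesssim B$. We take $C_1$ large enough that the sets returned in the two uses of $(*)$ below are small.

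By \eqref{eq:rss} with $\gamma=0$, every $U$ with $F(U)\le\epsilon n/40$ satisfies
\begin{equation}\label{eq:siglow}
\hat\sigma^2(U)\ge\|w\|^2-2\nu^2\epsilon n/40-2r^2\ge(1-\epsilon/2)n .
\end{equation}
So the loop ends once $\lambda_t\le1/2$, which gives the number of rounds. It also follows that $\lambda_0=\hat\sigma(\emptyset)\ge K$. Let $t^*$ be the integer with $2^{-t^*}\lambda_0\in[K,2K)$.

We show by induction that, for $t\le t^*$, the set $U_t$ is computed, small and $\lambda_t$-stable. This holds for $t=0$, because $Q_{\lambda_0}(\emptyset)=\lambda_0^2$ and $Q_{\lambda_0}>0$ everywhere. If it holds for $t$, then $U_t$ satisfies $\omega^2+\lambda_t^2f^2\lesssim\lambda_t^2B$ by \eqref{eq:large}. By \eqref{eq:rss},
\begin{equation}\label{eq:sigup}
\hat\sigma^2(U_t)-\|w\|^2\lesssim\lambda_t^2B .
\end{equation}
Hence $\hat\sigma^2(U_t)<n\lambda_t^2$ and the loop continues. If $t<t^*$, then $(*)$ with $\lambda=\lambda_t/2$ completes the induction step.

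By \eqref{eq:siglow}, and by \eqref{eq:sigup} at $t^*$, $\min_t\hat\sigma^2(U_t)/n$ lies in $[1-\epsilon/2,1+\epsilon/2]$. Therefore
\begin{equation}\label{eq:lam}
\nu+\epsilon\le\hat\lambda\le\sqrt2+4\epsilon\le2 .
\end{equation}
Apply $(*)$ with $U=U_{t^*}$ and $\lambda=\hat\lambda$. It shows that $\hat S$ is small and $\hat\lambda$-stable. This proves (i).

\subsubsection*{Step 5 (Proof of (ii)).}
Use the fine choice with $\mu=2K^2\vee4\sqrt{(2\vee\kappa)/\gamma}$, and put $\Lambda=H_\mu(\beta^*)+k+x$. Then $\alpha+r^2\lesssim\Lambda$. By \eqref{eq:large} and \eqref{eq:sand},
\[
Q^\circ_{\hat\lambda}(\hat S)\le Q^\circ_{\hat\lambda}(U_{t^*})\lesssim\Lambda .
\]
Apply the left side of \eqref{eq:sand} and \eqref{eq:ref} to the small set $\hat S$. This gives
\[
\gamma f^2+\Big(\frac\gamma{2\kappa}-\frac4{\mu^2}\Big)\omega^2\lesssim\Lambda ,
\]
so $f^2+\omega^2\lesssim\Lambda$. Finally, by \eqref{eq:ls},
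\[
\|\hat\beta-\beta^*\|\le\kappa\omega+\sqrt\kappa\,Z+\omega+\|\beta^*_{S\setminus R}\|\lesssim\sqrt\Lambda .
\]

\subsubsection*{Step 6 (Proof of (iii)).}
Now $\delta\le\epsilon^3$, and $O(\cdot)$ hides absolute constants. Put $U=\hat S$, $h=\hat\beta-\beta^*$, $\Xi=A^\top w$ and
\[
\theta=\rho+\epsilon^3\big(\|h\|+\|P_Sw\|\big)\ge1 .
\]
We have $h+z=\Xi-(A^\top A-\mathbb I)h$, and \eqref{eq:rip} holds on $U\cup S$. Hence
\begin{equation}\label{eq:hz}
\|(h+z)_J\|\le\|\Xi_J\|+\theta\qquad\text{for all }J\subseteq U\cup S .
\end{equation}

\emph{False discoveries.} Let $T=U\setminus S$ and $f=\sqrt{F(U|S)}$. Split $P_{U\cup S}w$ into $(P_{U\cup S}-P_S)w$ and $P_Sw$. Since $T$ and $S$ are disjoint, \eqref{eq:rip} and \eqref{eq:E1} give
\[
\|\Xi_T\|\le\sqrt\kappa\,(\nu f+\rho)+\delta\sqrt\kappa\,\|P_Sw\| .
\]
As $z_T=0$, \eqref{eq:hz} gives $\|h_T\|\le\sqrt\kappa\,\nu f+O(\theta)$. By \eqref{eq:back} with $R=S$, we get $(\hat\lambda-\bar\kappa\nu)f=O(\theta)$. The bracket is at least $\epsilon/2$ by \eqref{eq:lam}. Thus $\|h_T\|=O(\theta/\epsilon)$.

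\emph{Missed visible entries.} Let $R$ be the visible set at level $\mu=\sqrt2+5\epsilon$, and let $D=R\setminus U$. By \eqref{eq:forw} and Lemma \ref{lem:vis},
\[
\|z_D\|\le\frac{\sqrt{\bar\kappa}\,\hat\lambda}\mu\|\beta^*_D\|+O\big(\sqrt{c|D|}+\theta\big).
\]
The leading coefficient is at most $1-\epsilon/2$. Also $h_D=-\beta_D^*$, and $\|\Xi_D\|\le\sqrt\kappa\,\|P_Dw\|=O(\sqrt{c|D|}+\theta)$ by \eqref{eq:E2}. So \eqref{eq:hz} gives $\|\beta^*_D\|=O(\epsilon^{-2}\sqrt{|D|}+\theta/\epsilon)$. Since $\sqrt{|D|}\le\sqrt{k_\epsilon}+\epsilon^3\|\beta^*_D\|$, for small $\epsilon_0$ we obtain
\[
\|\beta^*_D\|=O\big(\epsilon^{-2}\sqrt{k_\epsilon}+\theta/\epsilon\big).
\]

\emph{Remaining entries.} By \eqref{eq:hz}, $\|h_{S\cap U}\|\le\sqrt\kappa\,\|P_Sw\|+\theta\le\|P_Sw\|+2\theta$. The entries in $S\setminus(U\cup R)$ are hidden, so $h$ has energy at most $H=H_\mu(\beta^*)$ there.

Adding up the parts gives
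\[
\|h\|\le\sqrt{H+\|P_Sw\|^2}+O\big(\epsilon^{-2}\sqrt{k_\epsilon}+\theta/\epsilon\big).
\]
By \eqref{eq:E3} and $\sqrt q\le\epsilon^3$, we have $\theta/\epsilon=O(\epsilon^2\|h\|+\epsilon^2\sqrt k+\sqrt x/\epsilon)$. Therefore
\[
\|h\|\le\big(1+O(\epsilon^2)\big)\sqrt{H+k}+O(\epsilon^{-2})\sqrt{k_\epsilon+x}.
\]
Squaring, with $(t+t')^2\le(1+\epsilon/2)t^2+(1+2/\epsilon)t'^2$, proves (iii). \qed

\subsection*{Proof of Theorem \ref{th:lower}}
Again let $\tau=1$, $A=X/\sqrt n$ and $\kappa=1+\delta$. Put $H=H_\mu(\beta)$.

\subsubsection*{Step 1 (A simpler prior).}
Give each nonzero group of $\beta$ its own block of $\lfloor m/g\rfloor$ group labels. Give each nonzero entry of $G_j$ its own slot of $\lfloor d/k_j\rfloor$ positions within a group. Place visible groups and entries at the first position of their block or slot. Place hidden ones uniformly and independently.

Extend this placement to a relabeling $\pi_1$. If $\pi_0$ is an independent uniform relabeling, then $\pi_0\pi_1$ is uniform. Revealing $\pi_0$ only permutes the columns of $X$, which preserves the hypothesis. So it suffices to treat $\pi_1$.

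Subtracting the known visible part, we observe $Y=A\theta+w$. Here $\theta$ is the randomly placed copy of $\beta_W$, so $\|\theta\|^2=H$, and $w\sim N(0,\mathbb I)$. Let $\Pi$ be the law of $\theta$. For $J\subseteq W$, let $\theta^J$ be the part of $\theta$ that comes from $J$. For two placements $\theta,\theta'$, let $I\subseteq W$ be the set of entries placed identically. Different entries never share a position, so $\langle\theta,\theta'\rangle=\|\beta_I\|^2$.

A hidden entry of $G_j$ has at least $e^{\ell_j}/2$ possible positions, and a hidden group has at least $e^{\ell_G}/2$. So by Lemma \ref{lem:vis}(ii), for fixed $\theta$ and $\theta'\sim\Pi$,
\begin{equation}\label{eq:spread}
\Pi(I=J)\le4^{|W|}e^{-\|\beta_J\|^2/\mu^2}=4^{|W|}e^{-(1/2+\gamma)\|\beta_J\|^2}.
\end{equation}

\subsubsection*{Step 2 (Overlap with a posterior draw).}
From now on $\theta'$ is drawn from the posterior given $Y$. Its density with respect to $\Pi$ is $\Lambda(\theta')/Z$, where
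\[
\Lambda(\theta')=\exp\big(\langle A\theta',Y\rangle-\tfrac12\|A\theta'\|^2\big),\qquad Z=\int\Lambda\,d\Pi .
\]
Fix $u>0$. The variable $Z$ is the likelihood ratio of $Y$ against pure noise, so $\E Z^{-1}=1$ and $P(Z\le e^{-u})\le e^{-u}$. Let $\mathcal G$ be the event that
\[
\langle A\theta^J,w\rangle\le\frac\gamma2\|\beta_J\|^2+\frac\kappa\gamma(|W|+u)\qquad\text{for all }J\subseteq W .
\]
The right side is at least $\|A\theta^J\|\sqrt{2(|W|+u)}$. A union bound gives $P(\mathcal G^c)\le e^{-u}$.

Fix placements $\theta,\theta'$ with $I=J$. Integrating over $w$,
\[
\E_w\big[\Lambda(\theta')e^{-\langle A\theta^J,w\rangle}\big]=\exp\Big(\tfrac12\|A\theta^J\|^2+\langle A\theta',A(\theta-\theta^J)\rangle\Big)\le\exp\Big(\tfrac12\|\beta_J\|^2+\tfrac32\delta H\Big).
\]
The inequality uses \eqref{eq:rip} and $\langle\theta',\theta-\theta^J\rangle=0$. Together with \eqref{eq:spread}, this yields
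\[
P(I=J,\ \mathcal G,\ Z>e^{-u})\le e^u4^{|W|}\exp\Big(-\frac\gamma2\|\beta_J\|^2+\frac32\delta H+\frac\kappa\gamma(|W|+u)\Big).
\]
Let $t_u=3\delta H/\gamma+C_\gamma(|W|+u)$. The sum of these bounds over all $J$ with $\|\beta_J\|^2\ge t_u$ is at most $8^{|W|}e^{-3|W|-2u}\le e^{-u}$. Hence $P(\langle\theta,\theta'\rangle\ge t_u)\le3e^{-u}$ for all $u>0$. Integrating,
\begin{equation}\label{eq:ov}
\E\big(\langle\theta,\theta'\rangle-t_u\big)_+\le3C_\gamma e^{-u}.
\end{equation}

\subsubsection*{Step 3 (From overlap to estimation).}
Let $u=2x$ and $t=t_u+3C_\gamma$. For an estimator $\tilde\theta$, let $\mathcal A=\{\|\tilde\theta-\theta\|^2\le H-t\}$, and define $\mathcal A'$ in the same way with $\theta'$. On $\mathcal A$ we have $\tilde\theta\ne0$ and
\[
2\langle\tilde\theta,\theta\rangle\ge\|\tilde\theta\|^2+t\ge2\sqrt t\,\|\tilde\theta\| .
\]
Thus $\|\E[\theta\,\I(\mathcal A)\mid Y]\|\ge\sqrt t\,P(\mathcal A\mid Y)$. Given $Y$, the vectors $\theta$ and $\theta'$ are independent and have the same law. So
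\[
\E\big[(\langle\theta,\theta'\rangle-t_u)\,\I(\mathcal A\cap\mathcal A')\big]\ge(t-t_u)\,\E\big[P(\mathcal A\mid Y)^2\big]\ge3C_\gamma P(\mathcal A)^2 .
\]
By \eqref{eq:ov}, $P(\mathcal A)\le e^{-x}$. Since $t\le3\delta H/\gamma+C_\gamma(|W|+5x)$, the theorem follows. \qed

\subsection*{Proof of Corollary \ref{cor:inst}}
The design hypothesis of Theorem \ref{th:lower} holds because $2F(S^*)\le M$. For the first bound, apply that theorem with $x=1$, $\gamma=6(\delta\vee1)$, and the noise level $\sigma'$ for which $\mu=C\tau$. It gives $H_{C\tau}(\beta^*)\lesssim\cR_{\sigma'}(\beta^*)+\tau^2(k+1)$. The quantity $\cR_{\sigma'}$ is nondecreasing in $\sigma'$, since the oracle can add noise.

For the second bound, take $\gamma=\epsilon$ and $\sigma'=(1+5\epsilon)\sigma$. Then $\mu\ge(\sqrt2+5\epsilon)\tau$ for small $\epsilon$. Moreover $C_\gamma=O(\epsilon^{-2})$ and $|W|\le k_\epsilon+\epsilon^6H_\mu(\beta^*)/\tau^2$. Hence
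\[
\cR_{\sigma'}(\beta^*)\ge(1-4\epsilon^2)H_\mu(\beta^*)-C\tau^2(k_\epsilon+1).
\]
Insert these two bounds in Theorem \ref{th:upper}. \qed

\subsection*{Proof of Theorem \ref{th:class}}
The bounds in (i) follow from Theorem \ref{th:upper} and Lemma \ref{lem:class}. Suppose $\mu^2(\ell/a^2+L/b^2)\le1$. Then $a^2\ge\mu^2\ell$, and $E_\mu(k)\le\mu^2(k\ell+L)\le ka^2\vee b^2$ for every $k$. So $\mathcal K_\mu=\emptyset$ and $\psi_\mu=0$.

For (ii), take $x=\sqrt{ss_0}$ throughout, and recall that $\ell\to\infty$.

\subsubsection*{Step 1 (Upper bound).}
Let $\mu_+=(\sqrt2+6\epsilon)\tau$. If $a^2<\mu_+^2\ell$, then $\psi_{\mu_+}\ge\mu_+^2ss_0\ell$, and the remainder in (i) is $o(\psi_{\mu_+})$. Otherwise $a/\tau\to\infty$. Then $k_\epsilon=0$ eventually, the remainder in Lemma \ref{lem:class} is $o(\tau^2ss_0)$, and Theorem \ref{th:upper}(iii) gives the claim.

\subsubsection*{Step 2 (Lower bound).}
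Let $\mu_-=(\sqrt2-\epsilon)\tau$ and $\mu=(\sqrt2-\epsilon/2)\tau$. Let $k_1,\dots,k_g$ attain $\psi=\psi_{\mu_-}$. Put
\[
r=ss_0-\sum_jk_j,\qquad k'=s_0\big\lceil\sqrt{s\wedge\ell}\,\big\rceil,\qquad s'=\lfloor r/k'\rfloor .
\]
Then $k'\to\infty$, $s'=o(s)$, $s'k'=r-o(ss_0)$ and $\log(d/k')=(1-o(1))\ell$.

For each $j$, form a group with $k_j$ equal entries and energy $E_{\mu_-}(k_j)$. It satisfies both beta-min conditions, since $k_j\in\mathcal K_{\mu_-}$. If $g>s-s'$, keep only the $s-s'$ heaviest groups; this loses a fraction $o(1)$ of their energy. Whenever $\ell_G\ge L$, the energy of such a group is less than $\mu^2(k_j\ell_j+\ell_G)$, so all its entries are hidden at level $\mu$. We add $s'$ further groups with $k'$ entries each, in one of two ways.

\emph{Case $a^2<\mu_-^2\ell$.} Give each further group one very large entry and $k'-1$ entries equal to $\mu_-\sqrt\ell$. The latter are eventually hidden at level $\mu$. The resulting vector and all its relabelings lie in $\Theta(a,b)$. Since $\psi\ge\mu_-^2ss_0\ell$, its hidden energy is at least $(1-o(1))\psi$, and $\tau^2ss_0=o(\psi)$. Theorem \ref{th:lower} gives the claim.

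\emph{Case $a^2\ge\mu_-^2\ell$.} Fix the positions of the further groups and of their entries, and draw these entries from $N(0,v^2)$. Take $v$ so large that $v/\tau\to\infty$ and both beta-min conditions hold with probability tending to one. Independently, relabel the first family of groups uniformly within the other $m-s'$ groups. In that submodel $\ell_G\ge\log\frac{m-s'}{s-s'}\ge L$.

The loss is the sum of the losses on the two parts. To bound the loss on one part we reveal the other. By Theorem \ref{th:lower} and Lemma \ref{lem:par}, with probability tending to one the total loss is at least
\[
(1-o(1))\psi-O\Big(\tau^2\sum_jk_j\Big)+\tau^2s'k'-o(\tau^2ss_0).
\]
Here $\tau^2\sum_jk_j\le\tau^2\psi/a^2=o(\psi)$. So the bound equals $(1-o(1))(\psi+\tau^2ss_0)$. \qed

\subsection*{Proof of Corollary \ref{cor:phase}}
We always have $\psi_\mu\le\mu^2(ss_0\ell+sL)$. In (i), if $a^2<\mu^2(\ell+L/s_0)$, then $s_0\in\mathcal K_\mu$ and equality holds. Otherwise $\psi_\mu=0$ by Theorem \ref{th:class}(i). Since $\ell+L/s_0=(1-o(1))\Delta$, (i) follows.

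For (ii), fix $\mu/\tau$ and put $u_\mu=\mu^2\ell/a^2$ and $v_\mu=\mu^2L/b^2$. If $u_\mu+v_\mu<1$, then $\psi_\mu=0$. So let $u_\mu+v_\mu>1$. Each entry counted in \eqref{eq:psi} contributes at least $a^2$, and each of the $g$ groups contributes at least $b^2$. Hence
\[
\psi_\mu\le\min\{\mu^2ss_0\ell,\ u_\mu\psi_\mu\}+\min\{\mu^2sL,\ v_\mu\psi_\mu\}.
\]
This shows that $\psi_\mu/\mu^2$ is at most the minimum in the statement, with $u_\mu,v_\mu$ in place of $u,v$.

Conversely, fix $t$ with $(1-v_\mu)_+/v_\mu<t<u_\mu/(1-u_\mu)_+$; this interval is not empty. Let $k=\lceil tL/\ell\rceil\asymp s_0$. Then $E_\mu(k)=(1+t+o(1))\mu^2L$, and eventually $k\in\mathcal K_\mu$. Taking $s\wedge\lfloor ss_0/k\rfloor$ groups of this size gives
\[
\psi_\mu\ge(1-o(1))\,\mu^2\min\{sL(1+t),\ ss_0\ell(1+1/t)\}.
\]
The first term increases in $t$, the second decreases, and they meet at $t=s_0\ell/L$. So the supremum over the interval equals the upper bound. Along a subsequence on which $s_0\ell/L$ converges, a fixed $t$ comes arbitrarily close to it. Now let $\epsilon\to0$ in Theorem \ref{th:class}(ii). \qed

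\subsection*{Proof of Theorem \ref{th:noise}}
We choose the signal strength so that the data carry enough information to locate groups with known values, but not enough to learn the values as well. Assume $\delta\le1$ and $\sigma=1$. Let $s\to\infty$ with $d$ fixed, and put
\[
m=\lfloor e^s\rfloor,\qquad n=Ks^2,\qquad B=s\log s .
\]
Let $X$ have independent $N(0,1)$ entries. For large $s$ we have $ss_0\Delta\le s^2$. By Appendix C we can fix an integer $K=K(\delta,C_*)\ge C_*$ such that CRIP$(M,\delta)$ holds with probability tending to one. The constants $c_1,K_1,\dots,K_4$ below depend only on $K$. Terms $O(s)$ may depend on $d$. Define $h$ by
\[
\tfrac n2\log(1+sh)=s^2+K_1B .
\]
Then $sh\to e^{2/K}-1$ and $nh\ge2s$. Let $\mathcal B$ be the set of vectors with exactly $s$ nonzero groups, each of energy $h$.

Let $\phi_t$ be the density of $N(0,t\mathbb I_n)$. For $\beta\in\mathcal B$ and a set $J$ of $r$ of its nonzero groups, let $\beta_J$ be its restriction to these groups, and put
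\[
\iota(\beta,J)=\log\frac{\phi_1(y-X\beta)}{\phi_{1+rh}(y-X\beta+X\beta_J)} .
\]
At the true vector, $\iota(\beta^*,J)$ equals $\frac n2\log(1+rh)$ plus half the difference of two $\chi_n^2$ variables.

\subsubsection*{Step 1 (The oracle succeeds).}
We use a threshold decoder of the kind studied in \cite{SC}. Let $r_0=K_2\log s$. The oracle accepts a relabeling $\beta$ of $\beta^*$ if $\iota(\beta,J)\ge rs+2B$ for all $J$ with $r=|J|\ge r_0$. The statements below hold with probability tending to one over $(X,\xi)$, uniformly in $\beta^*\in\mathcal B$.

\emph{The truth is accepted.} Put $r'=r\wedge(s-r)$. The second derivative of $r\mapsto\log(1+rh)$ is at most $-h^2/(1+sh)^2$ on $[0,s]$. Hence, for some $c_1>0$ and all large $s$,
\[
\tfrac n2\log(1+rh)\ge rs+K_1Br/s+2c_1r's .
\]
There are at most $s^{r'}$ sets $J$ of size $r$. Also $P(|\chi_n^2-n|>4\sqrt{nt})\le2e^{-t}$ for $t\le n$, by Lemma 1 of \cite{LM}. So, simultaneously for all $J$, the random part of $\iota(\beta^*,J)$ has absolute value at most
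\[
4\sqrt{n(r'+2)\log s}\le c_1r's+K_3B,\qquad K_3=4K/c_1+1 .
\]
Take $K_1=2(K_3+2)$ and $K_2=(K_3+2)/c_1$. The first choice handles $r\ge s/2$, and the second handles $r_0\le r\le s/2$.

\emph{Distant candidates are rejected.} Suppose exactly $r\ge r_0$ nonzero groups of $\beta$ are zero in $\beta^*$, and let $J$ consist of them. Then $X\beta_J\sim N(0,rh\mathbb I)$ is independent of $y-X\beta+X\beta_J$, so $\E e^{\iota(\beta,J)}=1$. Thus $\beta$ is accepted with probability at most $e^{-rs-2B}$. There are at most $m^r(s+1)^s(d!)^s\le e^{rs+B+O(s)}$ such candidates. By a union bound, none is accepted.

The oracle runs least squares on the union $U$ of the nonzero groups of an accepted candidate. Let $S$ be the union of the true groups. Then $\|\beta^*_{S\setminus U}\|^2\le r_0h$. The set $U\cup S$ takes at most $(m+1)^{r_0}$ values, so \eqref{eq:hkz} gives $\|P_{U\cup S}\xi\|^2\le5K_2B$ for large $s$. As in \eqref{eq:ls}, the squared error is at most $K_4B/n$.

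\subsubsection*{Step 2 (Every estimator fails).}
Take $s$ disjoint blocks of $\lfloor m/s\rfloor$ groups. In each block choose, independently, a uniform group and a uniform point on its sphere of radius $\sqrt h$. Let $\Pi$ be the resulting law on $\mathcal B$.

Fix $u\in\R^p$ and one block. Points from different groups are at distance $\sqrt{2h}$. So at most one group has points at distance less than $\sqrt{h/2}$ from the restriction of $u$ to the block. On the sphere of that group, a ball of radius $t$ has probability at most $C_d(t/\sqrt h)^{d-1}$. Consequently
\[
\E_\Pi e^{-2n\|\beta-u\|^2}\le\Big\{e^{-nh}+C_d'\frac sm(nh)^{-(d-1)/2}\Big\}^s\le\exp\Big\{-s^2-\frac{d-3}2B+O(s)\Big\}.
\]
Let $\iota^*=\log\{\phi_1(y-X\beta^*)/\phi_{1+sh}(y)\}$ and $t^*=s^2+(K_1+1)B$. Then $P(\iota^*>t^*)\to0$, because $\sqrt n=o(B)$. On the event $\iota^*\le t^*$, bound the density of $y$ by $e^{t^*}\phi_{1+sh}(y)$, which does not involve $\beta^*$. Markov's inequality then gives, for $\beta^*\sim\Pi$ and every estimator,
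\[
P\Big(\|\tilde\beta-\beta^*\|^2\le\frac{dB}{8n}\,\Big|\,X\Big)\le P(\iota^*>t^*\mid X)+\exp\Big\{\Big(K_1+\frac52-\frac d4\Big)B+O(s)\Big\}.
\]

\subsubsection*{Step 3 (Fixing the design).}
Choose $d>(4K_1+10)\vee8C_*(K_4+1)$, and then $s$ so large that $sd\le B$. By Steps 1 and 2 and Markov's inequality, for large $s$ there is an $X$ with three properties:
\begin{itemize}
\item CRIP$(M,\delta)$ holds;
\item $\Pi\{\beta:\cR_\sigma(\beta)\le K_4B/n\}\ge1/2$;
\item the right side of the last display is at most $1/20$.
\end{itemize}
For any estimator, some $\beta^*$ with $\cR_\sigma(\beta^*)\le K_4B/n$ therefore has success probability at most $1/10$. For this $\beta^*$ we have $C_*\{\cR_\sigma(\beta^*)+sd/n\}\le dB/(8n)$. \qed

\subsection*{Proof of Theorem \ref{th:design}}
Take $s$ large, $m=s+1$, $d=s^2$ and $n=p$. Then $\Gamma(1,d)\vee\Gamma(s,1)\le2d$. Let $u$ equal $d^{-1/2}$ on all of $G_1$, and let $v$ equal $s^{-1/2}$ at one index of each other group. Put
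\[
X=\sqrt n\,(\mathbb I+uv^\top+vu^\top)^{1/2}.
\]
The matrix in brackets is positive semidefinite, has unit diagonal and annihilates $u-v$. This proves (ii).

On a set $T$, the submatrix of $uv^\top+vu^\top$ has norm $\|u_T\|\|v_T\|$. Suppose this exceeds $\delta$ for the support $T$ of an $(s',s_0')$-sparse vector. Then $s's_0'>\delta^2d$ and $s'>\delta^2s$. The function $t\mapsto t\log(es'd/t)$ increases on $[0,s'd]$, so
\[
\Gamma(s',s_0')\ge\delta^2d\log(es'/\delta^2)\ge\delta^2d\log(es)>2C_*d
\]
for large $s$. This proves (i). \qed

\section*{Appendix B: Auxiliary lemmas}

\begin{lemma}\label{lem:kraft}
For every integer $c\ge2$ and every $S$, $\ \sum_{U\subseteq S^c}e^{-F(U|S)}\le e^{6q|S|+1}$.
\end{lemma}
\begin{proof}
There are at most $d^t/t!$ ways to add $t$ indices to a group that already has $k_j$. Each has within-group cost at least $\log\{d^tk_j!/(k_j+t)!\}+ct$. So a group that meets $S$ contributes a factor at most
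\[
\sum_{t\ge0}\binom{k_j+t}tq^t=(1-q)^{-k_j-1}.
\]
Likewise a newly opened group contributes at most $q'=q/(1-q)$. The same count at the level of groups shows that all new groups together contribute at most $\sum_{t\ge0}\binom{g+t}t(q')^t=(1-q')^{-g-1}$. The product is at most $(1-q')^{-3|S|-1}$, and $-\log(1-q')\le q/(1-2q)\le2q$.
\end{proof}

\begin{lemma}\label{lem:vis}
Let $R$ and $W$ be the sets of visible and hidden entries of $\beta$ at level $\mu$.
\begin{itemize}
\item[(i)] For every $U$, with $D=R\setminus U$, $\ F(R|U)\le\|\beta_D\|^2/\mu^2+4c|D|+2qk$.
\item[(ii)] For every $J\subseteq W$, $\ \|\beta_J\|^2/\mu^2\le\sum_j|J\cap G_j|\,\ell_j+\ell_G\,\#\{\text{hidden groups that meet }J\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:sub}, $F(R|U)\le F(R)-F(R\setminus D)$. This difference consists of $|D\cap G_j|$ within-group terms for each $j$, with distinct ranks $i\le k_j$, and of $g'$ group terms, with distinct ranks $l\le g$. Here $g'\le|D|$ counts the groups with $\emptyset\ne R\cap G_j\subseteq D$. The two kinds of terms are at most
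\[
\ell_j+2c+1+\big(\log(k_j/i)-c\big)_+\qquad\text{and}\qquad\ell_G+c+1+\big(\log(g/l)-c\big)_+ .
\]
Comparison with an integral gives $\sum_{i\le N}(\log(N/i)-c)_+\le qN$. Therefore
\[
F(R|U)\le\sum_j|D\cap G_j|\,\ell_j+g'\ell_G+4c|D|+2qk .
\]
Every $i\in D\cap G_j$ has $\beta_i^2\ge\mu^2\ell_j$. In each of the $g'$ groups, the excesses $\beta_i^2-\mu^2\ell_j$ over $D\cap G_j$ sum to at least $\mu^2\ell_G$. So the first two terms add up to at most $\|\beta_D\|^2/\mu^2$.

(ii) In a visible group, a hidden entry has $\beta_i^2<\mu^2\ell_j$. In a hidden group, the positive excesses sum to less than $\mu^2\ell_G$.
\end{proof}

\begin{lemma}\label{lem:class}
For $\beta\in\Theta(a,b)$, $\mu>0$ and $\alpha\in(0,1]$,
\[
H_\mu(\beta)\le\psi_{\mu\sqrt{1+\alpha}}+\frac{8\mu^2ss_0}\alpha\exp\Big(-\frac{\alpha a^2}{8\mu^2}\Big).
\]
\end{lemma}
\begin{proof}
Split the hidden entries into \emph{pieces}: single hidden entries of visible groups, and whole hidden groups. Put $u_j=(\log(s_0/k_j))_+$. The energies of the two kinds of pieces are at most
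\[
\mu^2\ell+\mu^2u_j\qquad\text{and}\qquad E_\mu(k_j)+\mu^2\{k_ju_j+\log(s/g)\}.
\]
Call a piece regular if its energy is less than $1+\alpha$ times the first summand. A regular group has $k_j\in\mathcal K_{\mu\sqrt{1+\alpha}}$. A regular entry exists only if $a^2<(1+\alpha)\mu^2\ell$. So the regular pieces have total energy at most $\psi_{\mu\sqrt{1+\alpha}}$.

Any other piece has energy at most $2/\alpha$ times the second summand. Let these pieces contain $N$ entries and have total energy $H'\ge Na^2$. For $t\ge0$ and $z>0$ we have $(\log z)_+\le t+e^{-t}z$. Hence
\[
H'\le\frac{2\mu^2}\alpha\big(2tN+2e^{-t}ss_0\big).
\]
With $t=\alpha a^2/(8\mu^2)$ the first term is at most $H'/2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:par}
Let the noise be Gaussian and let \eqref{eq:rip} hold on a fixed set $S$. Draw the entries of $\beta^*$ on $S$ independently from $N(0,v^2)$, and let the others be known. For every estimator and every $t$,
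\[
P\big(\|\tilde\beta_S-\beta^*_S\|^2\le t\big)\le P\Big(\chi^2_{|S|}\le t\Big\{\frac{1+\delta}{\tau^2}+\frac1{v^2}\Big\}\Big).
\]
\end{lemma}
\begin{proof}
The posterior is Gaussian, and the eigenvalues of its precision matrix are at most $(1+\delta)/\tau^2+1/v^2$. By Anderson's inequality, a ball of given radius has the largest posterior mass when it is centered at the posterior mean.
\end{proof}

\section*{Appendix C: Sub-Gaussian random designs}

Let the rows of $X$ be independent copies of $\Sigma^{1/2}\zeta$, where $\zeta$ is isotropic and sub-Gaussian and the eigenvalues of $\Sigma$ lie in $[1/\kappa_0,\kappa_0]$. Let $M\ge1$ and $\eta\in(0,1/2]$.

Apply Lemma \ref{lem:kraft} with $S=\emptyset$ and $c=2$, for which $F\le4\Omega$. It shows that at most $e^{4M+1}$ sets have $\Omega(U)\le M$. Each of them has at most $M$ elements. By Theorem 4.6.1 of \cite{V}, there is a constant $C$, depending only on the sub-Gaussian norm of $\zeta$, with the following property. If $n\ge CM/\eta^2$ and $|U|\le M$, then with probability at least $1-2e^{-6M}$,
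\[
\big|\|Xu\|^2/n-u^\top\Sigma u\big|\le\eta\,u^\top\Sigma u\qquad\text{for all $u$ supported on }U.
\]
By a union bound, CRIP$(M,\delta)$ holds with $1+\delta=\kappa_0/(1-\eta)$, with probability at least $1-2e^{-M}$. In particular, if $\Sigma=\mathbb I$, the design hypothesis of Theorem \ref{th:class}(ii) holds with probability tending to one as soon as $n/(ss_0\Delta)\to\infty$.

\end{document}
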